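\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\im{\mathop{\mathrm{Im}}\nolimits}
\title{Embedded links and the rank of the Morse differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Morse function on a closed oriented manifold of dimension $k+l+1$, and fix a field of characteristic $p$. We show that the rank of the Morse differential into degree $k$ is the largest number of pairs of disjoint, embedded, null-homologous submanifolds of dimensions $k$ and $l$ such that each pair is separated by a level set of $f$ and the linking matrix is diagonal and invertible. This holds unless $p$ is odd, $\min\{k,l\}\geq 3$ and $\max\{k,l\}>2p$, and in each of those cases we give a counterexample. The result strengthens Usher's description of the rank, which involves pseudocycles and a correction term depending on a metric. We also show that Usher's criterion for the differential to be nonzero fails as stated in positive characteristic, and we prove a corrected criterion over every ring.
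\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that $f\co M\to\R$ is a Morse function on a closed oriented $n$-manifold and that $\K$ is a field. Write $q_k(f;\K)$ for the rank of the Morse differential $d_{k+1}\co CM_{k+1}(f;\K)\to CM_k(f;\K)$. The number of critical points of index $k$ is then
\[ \dim H_k(M;\K)+q_k(f;\K)+q_{k-1}(f;\K), \]
so the $q_k(f;\K)$ count the critical points that homology does not explain. We determine exactly when these numbers can be read off from the position of ordinary smooth links relative to the level sets of $f$.

Throughout, $k$ and $l$ are nonnegative integers with $k+l=n-1$. For a nonzero commutative unital ring $\K$, a \emph{$\K$-boundary} is a singular cycle whose class in $H_*(M;\K)$ vanishes. Disjoint $\K$-boundaries $A$ and $B$ of dimensions $k$ and $l$ have a linking number $lk_{\K}(A,B)\in\K$. We write
\[ A\prec B\quad\mbox{if}\quad \max f|_A<\min f|_B. \]

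That linked sets with $A\prec B$ force critical points is the principle behind the Saddle Point Theorem \cite{R} and its homological variants \cite{C}. The closest earlier work is Usher's paper \cite{U}, which takes up the converse.\footnote{Statements from \cite{U} are quoted and numbered as in the arXiv version.} It uses pseudoboundaries, that is, pseudocycles which are null-homologous over $\Z$. According to \cite[Theorem 1.1]{U}, $d_{k+1}$ is nonzero over $\K$ if and only if there are pseudoboundaries $A\prec B$ with $lk_{\K}(A,B)\neq0$. In characteristic zero these may be taken to be smooth maps of closed manifolds. The value of $q_k(f;\K)$ is described in \cite[Theorem 1.2]{U} by means of a matrix of linking numbers, each corrected by a count of gradient trajectories for a suitable metric. Our main result needs no correction and no metric, and it produces embedded links. In its statement, submanifolds are smooth and closed, need not be connected, and are oriented unless $p=2$.

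\begin{theorem}\label{main1}
Let $f$ be a Morse function on a closed oriented $n$-manifold $M$, and let $\K$ be a field of characteristic $p\geq 0$. Assume that
\begin{equation}\label{range} p\in\{0,2\},\quad\mbox{or}\quad \min\{k,l\}\leq 2,\quad\mbox{or}\quad\max\{k,l\}\leq 2p. \end{equation}
Then the following are equivalent for every positive integer $m$:
\begin{itemize}
\item[(i)] $q_k(f;\K)\geq m$.
\item[(ii)] There are pairwise disjoint submanifolds $A_1,\ldots,A_m,B_1,\ldots,B_m$ of $M$, all $\K$-boundaries, with $\dim A_i=k$, $\dim B_i=l$ and $A_i\prec B_i$, such that $lk_{\K}(A_i,B_j)\neq 0$ exactly when $i=j$.
\end{itemize}
If $p\in\{0,2\}$, the family of larger dimension (either one, if $k=l$) may be taken to consist of spheres bounding disjoint embedded disks.
\end{theorem}

\begin{proof} See Propositions \ref{upper}, \ref{zerotwo} and \ref{odd}. \end{proof}

For $p=2$ the proof does not use the orientability of $M$. The hypothesis (\ref{range}) cannot be weakened in any case, even if one asks for a single pair and gives up embeddedness. Call a cycle a \emph{singular manifold} if it is the image of the fundamental cycle of a closed oriented smooth manifold under a continuous map.

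\begin{theorem}\label{main2} Let $\K$ be a field of odd characteristic $p$.
\begin{itemize}
\item[(a)] For all $k,l$ violating \textup{(\ref{range})} there is a Morse function $f$ on a closed oriented $(k+l+1)$-manifold with $q_k(f;\K)=1$, such that $lk_{\K}(A,B)=0$ whenever $A\prec B$ are singular manifolds of dimensions $k$ and $l$ which are $\K$-boundaries.
\item[(b)] For every sufficiently large $n$ there is a Morse function on a closed oriented $n$-manifold with $\sum_kq_k(f;\K)=2$, for which the same vanishing holds in all degrees $k$ at once.
\end{itemize}
\end{theorem}

\begin{proof} See Sections \ref{onedegree} and \ref{alldegrees}. \end{proof}

Thus smooth links compute every $q_k(f;\K)$, for all Morse functions in dimension $n$, if and only if $p\in\{0,2\}$ or $n\leq 2p+4$. We have not determined the least $n$ for which (b) holds.

If general integral cycles are allowed, no restriction on the dimensions or the coefficients is needed.

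\begin{theorem}\label{main3}
Let $f$ be a Morse function on a closed oriented $n$-manifold, and let $\K$ be a ring. The following are equivalent:
\begin{itemize}
\item[(i)] $d_{k+1}$ is nonzero over $\K$.
\item[(ii)] There are integral cycles $A\prec B$ of dimensions $k$ and $l$ such that $A$ is a $\K$-boundary, $B$ is a $\Z$-boundary, and $lk_{\K}(A,B)\neq0$.
\end{itemize}
If $\K$ is a field, then $q_k(f;\K)$ is the largest $m$ for which there are $m$ such pairs $(A_i,B_i)$ with $lk_{\K}(A_i,B_j)=0$ whenever $i\neq j$ and $A_i\prec B_j$.
\end{theorem}

\begin{proof} See Proposition \ref{upper} and Section \ref{integral}. \end{proof}

Integral homology classes of open subsets of $M$ are represented by pseudocycles \cite{Z}. So the first assertion differs from the equivalence in \cite[Theorem 1.1]{U} only in that $A$ is required to bound over $\K$ rather than over $\Z$. This change is necessary. Proposition \ref{counter} shows that the implication (i)$\Rightarrow$(ii) of \cite[Theorem 1.1]{U} is false over every ring of positive characteristic, already for $n=3$. The characteristic zero case, the opposite implication, and \cite[Theorem 1.2]{U} are not affected.

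\subsection{Outline of the paper and further remarks}

Section \ref{conv} expresses the linking number of separated cycles in terms of the Morse complex. The resulting pairing is the one called $\Lambda$ in \cite{U}. Section \ref{linkcrit} bounds $q_k$ from below. Only separated pairs are needed, because they already determine a triangular half of the relevant matrix.

The links are constructed in Section \ref{critlink}. Prescribed homology classes need not be represented by submanifolds, integrally or modulo $2$ \cite{T,BHK,GS,CG}, so the work lies in choosing the classes and the levels well. For $p\in\{0,2\}$ we use the elimination that underlies Barannikov's normal form \cite{B}, and place each pair just above the level where its class is born. One member is then a sphere, and the other has small enough dimension to be embedded by general position. For odd $p$ the class may have no integral representative at that level. We wait until it first acquires one, and show that it still has an integral partner there.

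Section \ref{examples} contains the counterexamples. Theorem \ref{main2}(a) uses Thom's obstruction $\beta P^1$ \cite{T}, and Theorem \ref{main2}(b) uses Adams's self-maps of Moore spaces \cite{A}. Two lemmas from homotopy theory and surgery are proved in Section \ref{app}.

\section{Conventions for the Morse complex and for linking}\label{conv}

Fix a Morse--Smale metric and let $(C_*,d)$ be the integral Morse complex of $f$. Let $C^t_*$ and $C^{<t}_*$ be spanned by the critical points with $f\leq t$ and $f<t$ respectively. Since $f$ strictly decreases along nonconstant flowlines,
\begin{equation}\label{strict} d(C^t_*)\subset C^{<t}_*. \end{equation}
For a regular value $t$ put $M^t=\{f\leq t\}$ and $M_t=\{f\geq t\}$. We use the standard identifications of the homology and cohomology of $M^t$ and $(M,M^t)$ with those of $C^t_*$ and $C_*/C^t_*$. They respect inclusions, connecting maps, Kronecker pairings and changes of coefficients. Lefschetz duality and excision give an isomorphism
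\[ D\co H_l(M_t;\K)\to H^{k+1}(M,M^t;\K). \]

The linking number $lk_{\K}(A,B)$ is the intersection number of $B$ with a $\K$-chain bounded by $A$. It is symmetric up to sign. Signs will play no role, and we choose the convention in which the next lemma has none.

\begin{lemma}\label{dict} Let $\K$ be a ring and let $s\leq t$ be regular values.
\begin{itemize}
\item[(i)] A $k$-cycle $A$ in $M^s$ is a $\K$-boundary if and only if its class is represented by some $y\in (C^s_k\otimes\K)\cap d(C_{k+1}\otimes\K)$.
\item[(ii)] An $l$-cycle $B$ in $\{f>t\}$ is a $\K$-boundary if and only if $D[B]$ is represented by $w\circ d$ for some homomorphism $w\co C_k\to\K$ vanishing on $d(C^t_{k+1})$.
\item[(iii)] In this situation $lk_{\K}(A,B)=w(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), $B$ is a $\K$-boundary exactly when $D[B]$ maps to zero in $H^{k+1}(M;\K)$. This means that a representing cocycle, which vanishes on $C^t_{k+1}$, is a coboundary on all of $C_*$. For (iii), the linking number is the value of $D[B]$ on any class in $H_{k+1}(M,M^t;\K)$ with boundary $[A]$. If $y=dz$ then $z$ represents such a class, and $(w\circ d)(z)=w(y)$.
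\end{proof}

The Morse complex of $-f$ is dual to that of $f$, so $q_k(f;\K)=q_l(-f;\K)$. Replacing $f$ by $-f$ therefore interchanges $k$ and $l$ in Theorems \ref{main1} and \ref{main2}. Ranks and the vanishing of homology classes are unchanged by field extension, so in constructions and examples over fields we may assume that $\K$ is a prime field.

\section{From links to critical points}\label{linkcrit}

\begin{prop}\label{upper}
Let $A_i\prec B_i$, $1\leq i\leq m$, be $\K$-boundaries of dimensions $k$ and $l$ with $lk_{\K}(A_i,B_i)\neq0$, where $m\geq1$. Then $d_{k+1}$ is nonzero over $\K$. If $\K$ is a field, and $lk_{\K}(A_i,B_j)=0$ whenever $i\neq j$ and $A_i\prec B_j$, then $q_k(f;\K)\geq m$.
\end{prop}

\begin{proof}
Choose regular values $s_i>\max f|_{A_i}$ and $t_j<\min f|_{B_j}$ such that $s_i\leq t_j$ whenever $A_i\prec B_j$. Lemma \ref{dict} gives $y_i\in d(C_{k+1}\otimes\K)$ and functionals $w_j$ with $w_j(y_i)=lk_{\K}(A_i,B_j)$ whenever $A_i\prec B_j$. In particular $y_1\neq0$, which proves the first claim.

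Now number the pairs so that $\max f|_{A_i}$ is nondecreasing in $i$. Then $A_i\prec B_j$ for all $i\leq j$. Hence the matrix $(w_j(y_i))$ is triangular with nonzero diagonal entries, and the $y_i$ are linearly independent.
\end{proof}

\section{From critical points to links}\label{critlink}

Fix $\ep>0$ such that distinct critical values of $f$ differ by more than $3\ep$.

\subsection{Integral representatives}\label{integral}

Let $Z^t$ and $Z^{<t}$ be the groups of cycles in $C^t_k$ and $C^{<t}_k$. If a nonzero multiple of a chain belongs to one of these groups then so does the chain, so both are direct summands of $C_k$. By (\ref{strict}),
\begin{equation}\label{key} d(C^t_{k+1})\subset Z^{<t}. \end{equation}

\begin{lemma}\label{lift}
Let $\K$ be a prime field and $m=q_k(f;\K)$. For $1\leq i\leq m$ there are critical values $c_i$, cycles $y_i\in Z^{c_i}$, and homomorphisms $w_i\co C_k\to\Z$ vanishing on $Z^{<c_i}$, such that each $y_i$ is a boundary in $C_*\otimes\K$, and $w_j(y_i)$ is nonzero in $\K$ exactly when $i=j$.
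\end{lemma}

\begin{proof}
Let $V=d(C_{k+1}\otimes\K)$. The subspaces $V\cap(Z^t\otimes\K)$ of $C_k\otimes\K$ increase with $t$ and jump only at critical values. They exhaust $V$, since $V$ is spanned by images of integral boundaries. Choose a basis $\bar y_1,\ldots,\bar y_m$ of $V$ and critical values $c_i$ so that, for each $t$, the $\bar y_i$ with $c_i\leq t$ form a basis of $V\cap(Z^t\otimes\K)$.

No element of $V\cap(Z^{<c_j}\otimes\K)$ involves $\bar y_j$. Therefore $\bar y_j$ lies outside the sum of $Z^{<c_j}\otimes\K$ and the span of the other $\bar y_i$. So there is a functional $\bar w_j$ on $(C_k/Z^{<c_j})\otimes\K$ with $\bar w_j(\bar y_i)=\delta_{ij}$. Since $\K$ is a prime field and $C_k/Z^{<c_j}$ is free, nonzero multiples of $\bar y_i$ and $\bar w_j$ lift to $Z^{c_i}$ and $\mathrm{Hom}(C_k/Z^{<c_j},\Z)$ respectively.
\end{proof}

We translate these data into homology classes. Let $\alpha_i\in H_k(M^{c_i+\ep};\Z)$ be the class of $y_i$; it vanishes in $H_k(M;\K)$. Choose distinct numbers $t_j\in(c_j+\ep,c_j+3\ep)$ and put $L_j=f^{-1}(t_j)$. By (\ref{key}), $w_j\circ d$ vanishes on $C^{t_j}_{k+1}=C^{c_j}_{k+1}$. It is thus dual to a class in $H_l(M_{t_j};\Z)$ which vanishes in $H_l(M;\Z)$. By the Mayer--Vietoris sequence this class comes from some $\gamma_j\in H_l(L_j;\Z)$. Lemma \ref{dict} gives
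\begin{equation}\label{classes} lk_{\K}(\alpha_i,\gamma_j)=w_j(y_i)\quad\mbox{whenever }c_i\leq c_j. \end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{upper} only the existence statements remain. Over a field, take cycles $A_i$ and $B_j$ representing $\alpha_i$ and $\gamma_j$. In view of (\ref{classes}), it suffices to check that $A_i\prec B_j$ implies $c_i\leq c_j$. Otherwise $A_i$ lies in $M^{t_j}$ with $t_j<c_i$. Then $y_i\in Z^{<c_i}+d(C^{c_i}_{k+1})=Z^{<c_i}$, contradicting $w_i(y_i)\neq0$.

Now let $\K$ be a ring of characteristic $e\geq0$ over which $d_{k+1}\neq0$. Choose $a\in C_{k+1}$ with $da\notin eC_k$. Let $c$ be the least critical value with $da\in Z^c+eC_k$, and choose $y\in Z^c$ congruent to $da$ modulo $eC_k$. The image of $y$ in the free group $C_k/Z^{<c}$ is not a multiple of $e$. So some $w\co C_k\to\Z$ vanishing on $Z^{<c}$ has $w(y)\notin e\Z$. By (\ref{key}) and Lemma \ref{dict}, $y$ and $w\circ d$ define the required cycles on the two sides of the level $c+\ep$.
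\end{proof}

\subsection{Assembling a link}

For the rest of this section we assume, as we may, that $k\leq l$, that $\K$ is a prime field, and that $m=q_k(f;\K)$. Manifolds are oriented unless $\K=\F_2$.

\begin{lemma}\label{assemble}
Let $c_1,\ldots,c_m$ be critical values. Suppose given maps of closed $k$-manifolds $A_i\to\{f<c_i+\ep\}$ and pairwise disjoint $l$-dimensional submanifolds $B_j\subset\{c_j+\ep<f<c_j+3\ep\}$. Assume that all are $\K$-boundaries, and $\Z$-boundaries if $\K=\mathbb{Q}$. Assume also that, for $c_i\leq c_j$, we have $lk_{\K}(A_i,B_j)\neq0$ exactly when $i=j$. Then Theorem \ref{main1}\textup{(ii)} holds with these $B_j$.
\end{lemma}

\begin{proof}
Since $2k\leq k+l<n$, a small perturbation makes the $A_i$ embedded, pairwise disjoint, and disjoint from all the $B_j$. Suppose that $c_i>c_j$, so that $B_j\subset\{f<c_i\}$. A small meridian $k$-sphere of $B_j$ lies in $\{f<c_i\}$. It bounds a disk which meets $B_j$ once and misses the other $B_{j'}$. Now $lk_{\K}(A_i,B_j)$ is the image of an integer, so we can make it zero by adding to $A_i$ finitely many suitably oriented meridians, disjoint from everything chosen so far. This changes no other linking number and preserves $A_i\prec B_i$. Do this for all pairs with $c_i>c_j$.
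\end{proof}

\begin{prop}\label{zerotwo}
If $p\in\{0,2\}$, then Theorem \ref{main1}\textup{(ii)} holds with $m=q_k(f;\K)$ and with the $B_j$ bounding disjoint embedded disks.
\end{prop}

\begin{proof}
Order the critical points of index $k$ so that $f$ is nondecreasing. Gaussian elimination gives a basis $y_1,\ldots,y_m$ of $d(C_{k+1}\otimes\K)$ and distinct critical points $b_1,\ldots,b_m$, such that $b_i$ is the last critical point occurring in $y_i$ and occurs in no other $y_j$. If $p=0$, rescale so that $y_i\in d(C_{k+1})$. Put $c_i=f(b_i)$.

By Thom \cite{T}, every mod $2$ homology class of a finite polyhedron is represented by a map of a closed manifold, and every integral class has a positive multiple represented by a map of a closed oriented manifold. Applying this to the class of $y_i$ gives $A_i\to\{f<c_i+\ep\}$.

Let $\Delta_j$ be the part of the stable manifold of $b_j$ on which $f\leq c_j+2\ep$. There is no critical value in $(c_j,c_j+2\ep]$, so the $\Delta_j$ are disjoint embedded closed $(l+1)$-disks. Put $B_j=\partial\Delta_j$. The intersection number of $\Delta_j$ with a $k$-cycle in $M^{c_j+\ep}$ is, up to sign, the coefficient of $b_j$ in a Morse representative of that cycle. So for $c_i\leq c_j$ we have $lk_{\K}(A_i,B_j)\neq0$ exactly when $i=j$, and Lemma \ref{assemble} applies.
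\end{proof}

\subsection{Odd characteristic}

We need a version at the prime $p$ of Thom's theorem \cite{T} that integral classes of dimension at most $6$ are represented by submanifolds. The proof follows his method.

\begin{lemma}\label{realize}
Let $p$ be an odd prime, $W$ a compact oriented manifold, possibly with boundary, and $\zeta\in H_j(W;\Z)$, with $c=\dim W-j\geq1$. Suppose that $c\leq2$, or that $c$ is odd and $j\leq2p$. Then some closed oriented submanifold of the interior of $W$ represents a unit multiple of the reduction of $\zeta$ in $H_j(W;\F_p)$.
\end{lemma}

\begin{proof} See Section \ref{app}. \end{proof}

\begin{prop}\label{odd}
If $p$ is odd and \textup{(\ref{range})} holds, then Theorem \ref{main1}\textup{(ii)} holds with $m=q_k(f;\K)$.
\end{prop}

\begin{proof}
Since $k\leq l$, the hypothesis says that $k\leq2$ or $l\leq2p$. In both cases $k\leq2p$. We use the classes $\alpha_i$ and $\gamma_j$ of Section \ref{integral}.

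The class $\alpha_i$ has odd codimension in one of $M^{c_i+\ep}$ and $M^{c_i+\ep}\times[0,1]$ (with corners smoothed). Apply Lemma \ref{realize} there and project. This gives a map $A_i\to\{f<c_i+\ep\}$ representing a unit multiple of $\alpha_i$ modulo $p$.

Choose disjoint collars $L_j\times[-1,1]$ of the $L_j$ inside $\{c_j+\ep<f<c_j+3\ep\}$. The class $\gamma_j$ has codimension $k$ in $L_j$ and $k+1$ in the collar. If $k\leq2$, one of these codimensions is $1$ or $2$. If $k\geq3$, one of them is odd and $l\leq2p$. In either case Lemma \ref{realize} gives a submanifold $B_j$ of the collar representing a unit multiple of $\gamma_j$ modulo $p$. The $A_i$ and $B_j$ are $\F_p$-boundaries, and by (\ref{classes}) Lemma \ref{assemble} applies.
\end{proof}

\section{Critical points which links do not detect}\label{examples}

\subsection{Integral boundaries}

\begin{prop}\label{counter}
Let $\K$ be a ring of characteristic $e\geq2$, and let $n\geq3$. There is a Morse function on a closed oriented $n$-manifold such that $d_{k+1}$ is nonzero over $\K$ for $1\leq k\leq n-2$, while $lk_{\K}(A,B)=0$ for all $\Z$-boundaries, and all pseudoboundaries, with $A\prec B$.
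\end{prop}

\begin{proof}
First let $n=3$. Consider a handlebody with $1$-handles $b_1,b_2,b_3$. Let $\lambda_i,\mu_i$ be the corresponding longitudes and meridians in the first homology of its boundary, with $\lambda_i\cdot\mu_j=\delta_{ij}$. The classes
\[ \kappa_1=e\lambda_1+\mu_2,\qquad \kappa_2=\lambda_1+e\lambda_3,\qquad \kappa_3=\mu_3-e\mu_1-e^2\lambda_2 \]
have pairwise intersection numbers zero. They form a basis of a direct summand, as their $(\mu_2,\lambda_1,\mu_3)$-coordinates show. A primitive class $\kappa$ on a closed connected oriented surface is represented by a nonseparating simple closed curve, and surgery on this curve replaces first homology by $\kappa^{\perp}/\kappa$. We can therefore attach handles to a $3$-ball in the order
\[ b_1,\ b_2,\ a_1,\ b_3,\ a_2,\ a_3, \]
where $a_i$ is a $2$-handle attached along a curve representing $\kappa_i$ modulo the earlier $\kappa_j$. This uses that $\kappa_1$ does not involve the third handle. The resulting boundary is a sphere, which we cap off. Let $f$ have critical points in this order. After adding to each generator $a_i$ a combination of the earlier $a_j$, which preserves the filtration,
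\[ da_1=eb_1,\qquad da_2=b_1+eb_3,\qquad da_3=-e^2b_2, \]
and $d_1=d_3=0$. In particular $d_2\neq0$ over $\K$.

We claim that, for every $t$,
\begin{equation}\label{divisible} w(y)\in e\Z\quad\mbox{if }y\in C^t_1\cap d(C_2)\mbox{ and }w\co C_1\to\Z\mbox{ vanishes on }d(C^t_2). \end{equation}
Write $y=\sum z_i\,da_i$, so that $w(y)\equiv z_2w(b_1)$ modulo $e$. If $t<f(b_3)$ then $b_3$ does not occur in $y$, so $z_2=0$. Otherwise $a_1\in C^t_2$, so $ew(b_1)=0$ and $w(b_1)=0$. This proves (\ref{divisible}).

For $n>3$, multiply by the torus $T^{n-3}$ and add to $f$ a Morse function on the torus with zero differential. The new filtered complex is a direct sum of copies of the old one, shifted in level and, by amounts $0,\ldots,n-3$, in degree. So $d_{k+1}\neq0$ over $\K$ for $1\leq k\leq n-2$, and the analogue of (\ref{divisible}) holds in every degree.

Lemma \ref{dict} over $\Z$ now shows that the linking number of $\Z$-boundaries $A\prec B$ is divisible by $e$. For pseudoboundaries, first moved slightly off the critical points, the elements $y$ and $w$ with $w(y)=\pm lk(A,B)$ are supplied by \cite[Proposition 5.2 and Remark 5.3]{U} over $\Z$.
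\end{proof}

\begin{remark}
The step of \cite{U} that fails is Lemma 6.6, which asserts that a Morse boundary over $\K$ is a combination of integral boundaries of no greater level. In our example $b_1$ is a boundary over $\K$, but every integral boundary of level at most $f(b_1)$ is divisible by $e$. The example also contradicts \cite[Theorem 5.9]{U}, which for fields identifies the largest separation of a linked pair with the boundary depth. That identification holds once $\K$-boundaries are used. Indeed, by Lemma \ref{dict}, there are linked $\K$-boundaries in $M^s$ and $\{f>t\}$ exactly when some boundary in $C^s_k\otimes\K$ has no primitive in $C^t_{k+1}\otimes\K$.
\end{remark}

\subsection{Singular manifolds in one degree}\label{onedegree}

For the rest of this section $p$ is odd, coefficients are in $\F_p$ unless indicated, and $\beta$ and $P^1$ are the Bockstein and the first Steenrod power. Let $MSO$ be the oriented Thom spectrum. Call a cohomology class \emph{liftable} if it lies in the image of the map $MSO^*\to H^*(\,\cdot\,;\F_p)$ given by the Thom class. Since $H^*(MSO;\F_p)$ vanishes in odd degrees, $\beta P^1$ annihilates liftable classes. The next lemma lets us rule out links at all levels by examining just one.

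\begin{lemma}\label{criterion}
Suppose that $q_k(f;\F_p)=1$ and that, for some regular value $s$:
\begin{itemize}
\item[(i)] the kernel $I$ of $H_k(M^s)\to H_k(M)$ is nonzero, and no nonzero element of $I$ is the reduction of an integral class;
\item[(ii)] no nonzero element of the image of $\delta\co H^k(M^s)\to H^{k+1}(M,M^s)$ is liftable.
\end{itemize}
Then $lk_{\F_p}(A,B)=0$ for all singular manifolds $A\prec B$ of dimensions $k$ and $l$ which are $\F_p$-boundaries.
\end{lemma}

\begin{proof}
Since $I\neq0$ and $d_{k+1}$ has rank one modulo $p$, its image lies in $C^s_k\otimes\F_p$ and maps isomorphically to $I$. Suppose that $A$ and $B$ are separated by the regular value $t$ and have nonzero linking number. Take $y=dz$ and $w$ as in Lemma \ref{dict} at the level $t$, so that $w(y)\neq0$.

If $t\leq s$, the integral cycle $A$ represents the nonzero element $[y]$ of $I$, contradicting (i). If $t>s$, consider $D[B]\in H^{k+1}(M,M^s)$. It lies in $\im\delta$, and it is nonzero because it takes the value $w(y)$ on the relative cycle $z$. Lift $B$, after smoothing the map, to an embedding in $\{f>s\}\times\R^N$ for large $N$. The Pontryagin--Thom collapse shows that $D[B]$ is liftable, contradicting (ii).
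\end{proof}

\begin{lemma}\label{Y}
There is a closed oriented $(2p+4)$-manifold $Y$ with $H_2(Y;\Z)\cong\Z\oplus\Z/p$ and $H_3(Y;\Z)=0$, such that a generator $u$ of $H^3(Y;\F_p)\cong\F_p$ has $\beta P^1u\neq0$. Moreover $Y$ carries a Morse function $h$ whose differential vanishes modulo $p$.
\end{lemma}

\begin{proof} See Section \ref{app}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
By symmetry we may assume that $k\geq3$ and $l\geq2p+1$. Put $r=k-3$ and $N=n-2p-4$, so that $N\geq r+1$. Inserting a cancelling pair into the height function gives a Morse function $g$ on $S^N$ whose critical points have indices $0,r,r+1,N$, in order of increasing value. Arrange that these values are $0,1,4,5$ and that $0\leq h\leq1$. Take
\[ M=Y\times S^N,\qquad f=h+g,\qquad s=3. \]
The Morse complex of $f$ is the tensor product of those of $h$ and $g$. The differential of $g$ has rank one, with image in degree $r$. Hence $q_k(f;\F_p)=\dim H_3(Y)=1$.

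The gradient flow of $g$ deforms $M^s$ onto $Y\times\{g\leq2\}\simeq Y\times S^r$, and the map $S^r\to S^N$ is null-homotopic. Thus $I=H_3(Y)\otimes\tilde H_r(S^r)$. Its nonzero elements have nonzero Bockstein, which gives condition (i) of Lemma \ref{criterion}.

In every degree, the kernel of $\delta$ consists of the classes pulled back from $Y$. So its image in degree $k+1$ is spanned by $\delta(u\times\sigma)$, where $\sigma\in H^r(S^r)$ is not pulled back from a point. Moreover
\[ \beta P^1\delta(u\times\sigma)=\pm\delta\left((\beta P^1u)\times\sigma\right)\neq0. \]
This gives condition (ii).
\end{proof}

\subsection{Singular manifolds in all degrees}\label{alldegrees}

In the last example the differential is nonzero modulo $p$ in several other degrees. To avoid this we use attaching maps that are detected by $K$-theory.

\begin{proof}[Proof of Theorem \ref{main2}(b)]
We begin with finite complexes, taking $k$ so large that the stable maps and homotopies below exist as maps of spaces. Let
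\[ P=S^{k-1}\cup_{p^2}e^k,\qquad P'=S^{k-1}\cup_{p^3}e^k, \]
and let $i\co P\to P'$ have degree $p$ on the bottom cell and degree $1$ on the top cell. By \cite[Theorem 1.7]{A}, for some even $a\geq2$ there is a stable map $v\co\Sigma^aP\to P$ inducing an isomorphism in complex $K$-theory. Let $E$ and $F$ be the mapping cones of $pv$ and $i\circ v$. The relation $i\circ(pv)\simeq(i\circ v)\circ p$ gives a cellular map $\phi\co E\to F$ which extends $i$ and induces multiplication by $p$ on the quotient $\Sigma^{a+1}P$. Let $X\supset F$ be the mapping cone of $\phi$.

Apart from the base point, each of $E$ and $F$ has four cells, of dimensions $k-1$, $k$, $k+a$ and $k+a+1$, and its cellular differential vanishes modulo $p$. On reduced mod $p$ homology, $\phi$ is an isomorphism in degree $k$ and is zero in the other degrees. So the mod $p$ cellular differential of $X$ has total rank one, and the group $H_k(F)\cong\F_p$ maps to zero in $H_k(X)$. Note also that $H_k(F;\Z)=0$.

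We claim that no nonzero class in $H^{k+1}(X,F)\cong\tilde H^k(E)$ is liftable. The group $\widetilde{MSO}{}^k(P)$ is generated by the pullback $\theta$ of the unit under the collapse $P\to S^k$. So any $\xi\in\widetilde{MSO}{}^k(E)$ restricts to $j\theta$ for some integer $j$. Since $\xi$ is defined on the cone of $pv$, we have $pj\,v^*\theta=0$. There is a unit-preserving map $MSO\to KU[1/2]$, obtained from the spin orientation of \cite{ABS} and the equivalence $MSpin[1/2]\simeq MSO[1/2]$. It carries $\theta$ to a generator of $\widetilde{KU}{}^k(P)[1/2]\cong\Z/p^2$, on which $v^*$ is injective. Hence $p$ divides $j$. Thus $\xi$ maps to zero in $\tilde H^k(P)\cong\tilde H^k(E)$, as claimed.

Now let $n\geq2\dim X+3$. We thicken $X$ to a stably parallelizable $n$-dimensional handlebody $W$ with one handle for each cell, the cells of $F$ coming first. This is done inductively. By general position each attaching map is homotopic to an embedding in the boundary of the part already built. Its normal bundle is stably trivial, hence trivial, and a framing can be chosen for which the stable parallelization extends over the handle.

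Let $M$ be the double of $W$, with reflection $\tau$. Choose a Morse function $f$ on $M$ with $f\circ\tau=-f$ which induces the given handle decomposition on $W=M^0$. For a suitable regular value $s<0$ we have $(W,M^s)\simeq(X,F)$. Critical points in $W$ have index at most $\dim X$, and the others have index at least $\dim X+3$. The ranks of the differentials of a finite complex are determined by its dimensions and Betti numbers, so on $W$ they agree with the cellular ones of $X$. Using $\tau$, we find that $q_k(f;\F_p)=q_l(f;\F_p)=1$, with $k\neq l$, and that all other $q_j(f;\F_p)$ vanish.

The gap between the indices also makes $H^{k+1}(M,M^s)\to H^{k+1}(W,M^s)$ injective. The properties of $(X,F)$ found above now give both conditions of Lemma \ref{criterion}, which settles degree $k$. Degree $l$ follows, since $A\prec B$ implies $\tau B\prec\tau A$. The other degrees are covered by Proposition \ref{upper}.
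\end{proof}

\section{Two technical proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{realize}]
Let $x\in H^c(W,\partial W;\Z)$ be dual to $\zeta$. Put $X=W/\partial W$, with a disjoint base point if $\partial W=\varnothing$. If $c\leq2$ then $MSO(c)\simeq K(\Z,c)$, and $\zeta$ itself is represented by a submanifold. So assume that $c\geq3$ is odd and $j\leq2p$.

The space $T=\Sigma^{c-2}\mathbb{CP}^{\infty}$ is the Thom space of an oriented bundle of rank $c$ over $\mathbb{CP}^\infty$; let $U$ be its Thom class. By transversality it suffices to find a based map $X\to T$ pulling $U$ back to a unit multiple of $x$ modulo $p$. Since $T$ is a simply connected suspension, its localization $T_{(p)}$ is a telescope of self-maps, each multiplying reduced homology by an integer prime to $p$. Any map $X\to T_{(p)}$ factors through a finite stage. It is therefore enough to lift $x\co X\to G:=K(\Z_{(p)},c)$ through $U\co T_{(p)}\to G$.

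By \cite{MNT}, $\Sigma\mathbb{CP}^\infty_{(p)}$ is a wedge of $p-1$ spaces, among which its homology is distributed according to degree modulo $2(p-1)$. So $T_{(p)}$ has a wedge summand $Q$ whose reduced homology is $\Z_{(p)}$ in the degrees $c+2i(p-1)$, $i\geq0$, and zero otherwise. We have $P^1U\neq0$ on $Q$, since $P^1$ is the $p$th power on $H^2(\mathbb{CP}^\infty;\F_p)$. We regard $Q\to G$ as an inclusion and will compress $x$ into $Q$.

Put $r=c+2p-1$, so that $\dim X\leq r+1$. By Cartan's computation, $\tilde H^*(G;\F_p)$ has basis $\iota,P^1\iota,\beta P^1\iota$ in degrees at most $r+1$. Here we use that $c\geq3$ is odd: $\iota^2=0$, while $\iota P^1\iota$ and $P^2\iota$ have degree greater than $r+1$. In this range the reduced integral homology of $G$ therefore consists of $\Z_{(p)}$ in degree $c$ and $\Z/p$ in degree $r-1$. As $P^1U\neq0$, the map $H_{r-1}(Q;\Z)\to H_{r-1}(G;\Z)$ is onto. Thus, for $i\leq r+1$,
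\[ H_i(G,Q;\Z)\cong\begin{cases}\Z_{(p)}&\mbox{if }i=r,\\ 0&\mbox{otherwise.}\end{cases} \]
Since $Q$ is $2$-connected, homotopy excision gives $\pi_i(G,Q)\cong\pi_i(G/Q)$ for $i\leq r+1$. These groups vanish for $i<r$, and $\pi_r(G/Q)\cong\Z_{(p)}$. By Whitehead's exact sequence, $\pi_{r+1}(G/Q)$ is a quotient of $\Z_{(p)}\otimes\Z/2=0$. Hence the primary obstruction is the only one. It is pulled back from $H^r(G;\Z_{(p)})\cong\Z/p$, which is generated by the integral Bockstein of $P^1\iota$. It remains to show that $P^1x$ is the reduction of an integral class.

The dual of $P^1x$ lies in $H_{j-2p+2}(W;\F_p)$. Every mod $p$ homology class of degree at most $1$ is a reduction, so we may assume that $j=2p$. By the universal coefficient theorem, a class in $H_2(W;\F_p)$ is a reduction exactly when it pairs to zero with every torsion class $b\in H^2(W;\Z)$. By Wu's formula \cite[\S19]{MS}, the operation $P^1$ into the top degree of $H^*(W,\partial W;\F_p)$ is multiplication by the reduction of an integral polynomial $\nu$ in the Pontryagin classes. The Cartan formula gives, modulo $p$,
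\[ b\,P^1x=P^1(bx)-b^px=(\nu-b^{p-1})\,b\,x. \]
The right side is the reduction of a torsion element of the free group $H^{\dim W}(W,\partial W;\Z)$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Y}]
We start from a product of lens spaces, as in Thom's example \cite{T}; see also \cite[Remark 2]{BHK}. Let $Y_0=L^{2p+1}\times L^3$, where both factors have fundamental group $\Z/p$. Let $u_1,u_2$ be the degree one generators of their mod $p$ cohomology, and put $v_i=\beta u_i$ and $\iota=u_1u_2$. Since $v_2^2=0$,
\[ \beta\iota=v_1u_2-u_1v_2,\qquad P^1\beta\iota=v_1^pu_2,\qquad \iota\cdot\beta P^1\beta\iota=u_1u_2v_1^pv_2. \]
The last class generates the top cohomology of $Y_0$.

The manifold $Y_0$ is stably complex. Its normal bundle and $\iota$ define a map to $\mathcal{B}=BU\times K(\Z/p,2)$, a simply connected space of finite type. By surgery below the middle dimension \cite{K}, $Y_0$ is bordant over $\mathcal{B}$ to a closed manifold $Y$ for which $Y\to\mathcal{B}$ is $(p+2)$-connected. The value of $\iota\cdot\beta P^1\beta\iota$ on the fundamental class is a bordism invariant. So $u=\beta\iota\in H^3(Y;\F_p)$ has $\beta P^1u\neq0$.

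The manifold $Y$ is simply connected, and $H_i(Y;\Z)\cong H_i(\mathcal{B};\Z)$ for $i\leq p+1$. This gives the stated values of $H_2$ and $H_3$, and shows that all torsion in these degrees is $p$-primary. By Poincar\'e duality, $H_i(Y;\Z)$ and $H_{2p+3-i}(Y;\Z)$ have isomorphic torsion subgroups, so all torsion in $H_*(Y;\Z)$ is $p$-primary.

By Smale \cite{S}, a closed simply connected manifold of dimension at least $6$ has a Morse function with exactly $r_i+t_i+t_{i-1}$ critical points of index $i$. Here $r_i$ is the rank of the $i$th integral homology group and $t_i$ is the least number of generators of its torsion subgroup. For $Y$ this sum equals $\dim H_i(Y;\F_p)$. The differential of such a function $h$ therefore vanishes modulo $p$.
\end{proof}

\end{document}
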